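\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand\bE{\mathbb E}
\newcommand\bP{\mathbb P}
\newcommand\bR{\mathbb R}
\newcommand\cD{\mathcal D}
\newcommand\ve{\varepsilon}
\newcommand\ls{\lesssim}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Optimal rates of normal approximation]{Optimal rates of normal approximation for slowly mixing time-dependent dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study self-normed sums of $N$ bounded vector-valued observations of a time-dependent dynamical system. First we remove the factor $\log N$ from the Wasserstein bound of Lepp\"anen and Stenlund, under their hypotheses. Then, assuming a functional correlation bound with any summable rate, we estimate the Wasserstein distance and the distance over convex sets. For rates $m^{-a}$ both estimates are optimal up to constants, for every $a>1$, in every dimension, and for every order of growth of the covariance. If the covariance grows linearly, the Wasserstein-$p$ distance is $O(N^{-1/2})$ for $p<a-1$, and this can fail for $p>a-1$. The Berry--Esseen rate $N^{-1/2}$ can fail for every $a$: the optimal rate over convex sets is $N^{-a/(2a+1)}+N^{-(a-1)/2}$. The results apply to sequential intermittent maps with parameters bounded by any $\beta_*<1/2$.
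\end{abstract}

\maketitle

\section{Introduction}

Let $\bar f^0,\dots,\bar f^{N-1}$ be bounded centered $\bR^d$-valued observations along the orbit of a sequence of maps. Let $W$ be their sum, normalized to have identity covariance, and let $\sigma^2$ be the least eigenvalue of the covariance of the unnormalized sum. We ask how far $W$ can be from a standard normal vector $Z$ when correlations decay at a given rate $\rho$. Using Stein's method and a decomposition of Sunklodas \cite{Su}, Lepp\"anen and Stenlund \cite[Theorem 2.6]{LS} bounded the Wasserstein distance by
\begin{equation}\label{eq:LS}
d_1(W,Z)\ls (1+\log N)\frac{N}{\sigma^3}\sum_{m=1}^{N-1}m\rho(m)\log\frac e{\rho(m)}.
\end{equation}
The factor $\log N$ appears because, for $d\ge2$, the solution to the Stein equation with a Lipschitz test function may have unbounded third derivatives \cite{GMS}. For $\rho(m)=m^{-a}$ and $\sigma^2\asymp N$, the bound is never better than $N^{-1/2}\log N$, and it tends to zero only if $a>3/2$.

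Rates without the logarithm are known in several settings. For general $d$, the order $N^{-1/2}$ in $d_1$ was obtained by P\`ene \cite{Pe} for stationary systems, by Rai\v c \cite{Ra} for independent vectors, and by Zhang--Xie \cite{ZX} for locally dependent vectors and geometrically ergodic Markov chains. For uniformly expanding time-dependent maps, Lepp\"anen \cite{L24} obtained this order over convex sets, and Dolgopyat--Hafouta \cite{DH} obtained the order $\sigma^{-1}$ when $d=1$. The recent multivariate bound of Lepp\"anen--Takahasi \cite{LT}, which follows the method of \cite{LS}, still contains logarithms.

The works closest to ours assume the functional correlation bound introduced in \cite{L17}, and treat $d=1$. Hafouta--Lepp\"anen \cite{HL} proved the rate $N^{-1/2}$ in the Wasserstein-2 distance for sufficiently fast polynomial decay; see \cite{DMR,LA} for earlier results on real-valued mixing processes. Fleming-V\'azquez--Wang \cite{FW}, under a weaker form of the bound, proved rates in the invariance principle when $\sigma\ge N^{1/(a+1)+\delta}$, and showed that the exponent $1/(a+1)$ is sharp. In the Kolmogorov distance, the rate $N^{-1/2}$ is known for stationary sequences under uniform mixing \cite{Ri} or coupling conditions \cite{Ji}, while the classical bounds under strong mixing \cite{Ti} are weaker.

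We first show that the factor $\log N$ can be removed under the hypotheses of \cite{LS}. The reason is that the third derivatives of the Stein solution are singular integrals of a bounded function, and hence exponentially integrable. Next, under the functional correlation bound with rate $m^{-a}$, we determine the largest possible error as a function of $N$ and $\sigma$, up to constant factors. In the Wasserstein distance it is $\min\{1,\delta_a\}$, where
\begin{equation}\label{eq:delta}
\delta_a=\delta_a(N,\sigma)=\begin{cases}
\sigma^{-1}(N/\sigma^2)^{1/(a-1)},&a>2,\\
N\sigma^{-3}\log(2+\sigma^3/N),&a=2,\\
N\sigma^{-1-a},&1<a<2.
\end{cases}
\end{equation}
Over convex sets it is $\min\{1,\delta_a+\sigma^{-2a/(2a+1)}\}$.

Several ideas in the proofs are borrowed. Higher order expansions in Stein's method go back to Barbour \cite{Ba}; see also \cite{Ti,LA,HL}. Letting the unknown distance appear on both sides of an inequality is a device used in \cite{Go,Ra}. Transport along the Ornstein--Uhlenbeck flow comes from \cite{OV,LNP,Bon}, and blocks of equal variance are used in \cite{DH,FW}. Here the blocks are chosen anew at each smoothing scale.

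\subsection*{Notation}
We write $|\cdot|$ for the Euclidean norm of a vector or tensor, $\phi_r$ for the density of $rZ$, and $\overline Y=Y-\bE Y$. The vector $Z$ is independent of everything else. For $p\ge1$, $d_p(W,Z)$ is the infimum of $\|W-Z\|_p$ over all couplings of the two laws, and
\[
d_c(W,Z)=\sup_{K\subset\bR^d\text{ convex}}|\bP(W\in K)-\bP(Z\in K)|.
\]
The notation $x\ls y$ means $x\le Cy$, where $C$ depends only on the parameters listed in the theorem under discussion, and $x\asymp y$ means $x\ls y\ls x$.

\subsection*{Structure of the paper}
Section \ref{sec:main} states the results, Section \ref{sec:int} applies them to intermittent maps, and Section \ref{sec:proof} proves the upper bounds. The examples giving the lower bounds are in Appendix \ref{sec:ex}.

\section{Main results}\label{sec:main}

Let $T_n$, $n\ge1$, be measurable self-maps of a probability space $(\Omega,\mathcal B,\mu)$, and let $g^i:\Omega\to\bR^d$ be measurable with $|g^i|\le M$, where $M\ge1$. Put $f^i=g^i\circ T_i\circ\dots\circ T_1$. We assume that the covariance matrix below is positive definite, with least eigenvalue $\sigma^2$, and set
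\[
b=\Big[\Cov_\mu\Big(\sum_{i=0}^{N-1}\bar f^i\Big)\Big]^{1/2},\qquad W=b^{-1}\sum_{i=0}^{N-1}\bar f^i.
\]
Time indices always lie in $\{0,\dots,N-1\}$. Every bounded random sequence is of this form, with $T_n$ the shift on a sequence space. Any other normalization replaces $(W,Z)$ by $(AW,AZ)$ for an invertible matrix $A$. This leaves $d_c$ unchanged and multiplies $d_p$ by at most the operator norm of $A$.

\subsection{Removing the logarithm}
Let $\bar f^{n,k}=\sum_{|i-n|=k}\bar f^i$. For a $C^1$ function $G:\bR^d\times\{|y|<4M+1\}\to\bR^{d\times d}$, put
\[
G^{n,k}=G\Big(\sum_{|i-n|>k}\bar f^i,\bar f^{n,k}\Big),\qquad \|G\|_{C^1}=\|G\|_\infty+\|\nabla G\|_\infty.
\]
The following are the conditions of \cite[Theorem 2.6]{LS}, required for all $n,m,k$ and $G$. We normalize $\rho$ so that $0\le\rho\le1=\rho(0)$.
\begin{itemize}
\item[(C1)] $|\mu(\bar f^n\otimes\bar f^m)|\le C_1\rho(|n-m|)$.
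\item[(C2)] $|\mu[(\bar f^n)^TG^{n,k}\bar f^{n,m}]|\le C_2\|G\|_{C^1}\rho(m)$ if $m\le k$.
\item[(C3)] $|\mu[(\bar f^n)^T\overline{G^{n,k}}\bar f^{n,m}]|\le C_3\|G\|_{C^1}\rho(k-m)$ if $2m\le k$.
\end{itemize}

\begin{thm}\label{thm:log}
Assume (C1)--(C3). Then, with $C=C(d,M,C_1,C_2,C_3)$,
\[
d_1(W,Z)\le C\frac N{\sigma^3}\Big(1+\sum_{m=1}^{N-1}m\rho(m)\log\frac{em}{\rho(m)}\Big).
\]
\end{thm}

If the series in \eqref{eq:LS} converges, then $m\le1/\rho(m)$ for large $m$, so the series above converges too. For $\sigma^2\gtrsim N$, the rate $N^{-1/2}\log N$ thus becomes $N^{-1/2}$.

\subsection{Summable functional correlations}
For a function $F$ of several $\bR^d$-valued variables, let $\|F\|_{\rm Lip}$ be $\|F\|_\infty$ plus the largest of its Lipschitz constants in the individual variables.
\begin{itemize}
\item[(FCB)] There are $C_0>0$ and a non-increasing $\rho:\{1,2,\dots\}\to[0,1]$ such that, for all $j\ge0$, $m\ge1$ and all $F$,
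\[
|\bE F(P,Q)-\bE F(P,Q')|\le C_0\|F\|_{\rm Lip}\,\rho(m).
\]
Here $P=(\bar f^i)_{i\le j}$, $Q=(\bar f^i)_{i\ge j+m}$, and $Q'$ is a copy of $Q$ independent of $P$.
\end{itemize}
For $d=1$ and polynomial $\rho$ this is Assumption 1 of \cite{HL}. It is stronger than (C1)--(C3), but it is the condition that is actually verified in all the applications in \cite{LS}. Every bounded $\beta$-mixing sequence satisfies it with $\rho=\beta$.

\begin{thm}\label{thm:main}
Assume (FCB) with $\sum_m\rho(m)<\infty$. There is $C=C(d,M,C_0,\sum_m\rho(m))$ such that, for every $L\ge1$,
\begin{align}
d_1(W,Z)&\le C\Big(\frac L\sigma+\frac N{\sigma^3}\sum_{m\ge L}\min\{m,\sigma\}\rho(m)\Big),\label{eq:main1}\\
d_c(W,Z)&\le C\Big(\frac L\sigma+\frac N{\sigma^3}\sum_{m\ge L}\min\{m,\sigma\}\rho(m)+\frac1{L^2}\sum_{m\ge L^2}\rho(m)\Big).\label{eq:mainc}
\end{align}
\end{thm}

Summability of $\rho$ forces $\sigma^2\ls N$. For $\rho(m)=m^{-a}$, take $L\asymp(N/\sigma^2)^{1/(a-1)}$ if $a\ge2$ and $L=1$ if $a<2$. In \eqref{eq:mainc}, increase $L$ to $\sigma^{1/(2a+1)}$ if it is smaller. This gives the following.

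\begin{cor}\label{cor:poly}
Assume (FCB) with $\rho(m)=m^{-a}$, $a>1$. Then, with $\delta_a$ as in \eqref{eq:delta} and $C=C(d,M,C_0,a)$,
\[
d_1(W,Z)\le C\delta_a,\qquad d_c(W,Z)\le C\big(\delta_a+\sigma^{-2a/(2a+1)}\big).
\]
Both bounds tend to zero if $\sigma N^{-1/(a+1)}\to\infty$.
\end{cor}

For $a>2$ the first bound holds in stronger metrics.

\begin{thm}\label{thm:p}
Assume (FCB) with $\rho(m)=m^{-a}$, and let $1\le p<a-1$. Then, with $C=C(d,M,C_0,a,p)$,
\[
d_p(W,Z)\le C\sigma^{-1}(N/\sigma^2)^{1/(a-1)}.
\]
\end{thm}

\subsection{Optimality}

\begin{thm}\label{thm:sharp}
Let $a>1$, $d=1$, $N\ge1$ and $1\le s\le\sqrt N$. For each statement below there is a system for which it holds and which has $M=1$, has $\sigma\asymp s$, and satisfies (FCB) with $\rho(m)=m^{-a}$. The constant $C_0$ and the implied constants depend only on $a$.
\begin{itemize}
\item[(1)] Both $d_1(W,Z)$ and $d_c(W,Z)$ are $\gtrsim\min\{1,\delta_a(N,s)\}$.
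\item[(2)] $d_c(W,Z)\gtrsim s^{-2a/(2a+1)}$.
\item[(3)] If $s=\sqrt N$ and $p>a-1$, then $\sqrt N\,d_p(W,Z)\to\infty$ as $N\to\infty$.
\end{itemize}
\end{thm}

Independent copies in the $d$ coordinates give examples in every dimension. For $d=1$ the distance $d_c$ is within a factor 2 of the Kolmogorov distance. So by (2), no polynomial rate in (FCB), or of $\beta$-mixing, implies a Berry--Esseen bound of order $N^{-1/2}$.

\begin{remark}
The examples depend on $N$ and are not stationary, so they do not decide the Berry--Esseen problem for stationary mixing sequences. We also leave open the endpoint $p=a-1$ when $a>2$. Unlike \cite{LS}, we do not track the dependence of the constants on $d$.
\end{remark}

\section{Application: intermittent maps}\label{sec:int}

Let $T_n(x)=x(1+2^{\alpha_n}x^{\alpha_n})$ on $[0,1/2)$ and $T_n(x)=2x-1$ on $[1/2,1]$, where $0<\alpha_n\le\beta_*<1/2$. Let $\mu$ be Lebesgue measure, or any probability measure with density in the cone $\mathcal C_*(\beta_*)$ of \cite[Section 4]{LS}. Suppose the $g^i:[0,1]\to\bR^d$ are uniformly bounded and uniformly Lipschitz.

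\begin{thm}\label{thm:int}
Let $\delta>0$. If $\sigma\gtrsim N^{\beta_*+\delta}$, then $d_1(W,Z)+d_c(W,Z)\to0$. If $\sigma^2\gtrsim N$, then:
\begin{itemize}
\item[(1)] for $\beta_*<1/3$ and $1\le p<1/\beta_*-2$, we have $d_p(W,Z)=O(N^{-1/2})$;
\item[(2)] for $1/3\le\beta_*<1/2$, we have $d_1(W,Z)=O(N^{1-1/(2\beta_*)+\delta})$;
\item[(3)] $d_c(W,Z)=O(N^{-\gamma+\delta})$, where $\gamma=\min\{\frac{1-\beta_*}{2-\beta_*},\frac1{2\beta_*}-1\}$.
\end{itemize}
\end{thm}

\begin{proof}
By \cite[Theorem 1.1]{L17}, the inequality in (FCB) holds for separately Lipschitz functions of the orbit, with rate $m^{1-1/\beta_*}(\log m)^{1/\beta_*}$ for $m\ge2$. Hence (FCB) holds with $\rho(m)=m^{-a}$ for each $a<1/\beta_*-1$. Apply Corollary \ref{cor:poly} and Theorem \ref{thm:p}.
\end{proof}

In comparison, \cite[Theorem 4.1]{LS} bounds $d_1$ by $N^{-1/2}\log N$ for $\beta_*<1/3$ and by $N^{5/2-1/\beta_*+\delta}$ for $1/3\le\beta_*<2/5$. The case $d=1$, $p=2$ of (1) is due to \cite{HL}. Up to $\delta$, the exponent in (2) is the one found by Gou\"ezel \cite{Gou} in the Kolmogorov distance for a single map. We do not claim that (3) is optimal for these particular maps.

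\section{Proofs for main results}\label{sec:proof}

\subsection{Proof for Theorem \ref{thm:log}}
Put $\Delta=d_1(W,Z)\le2\sqrt d$ and $\ve=\Delta/(4\sqrt d)$. By (C1), $\sigma^2\ls N\sum_{0\le m<N}\rho(m)$, so the claimed bound is $\gtrsim1/\sigma$. We may therefore assume $\ve\ge1/\sigma$.

For a 1-Lipschitz function $h$ let $h_s=h*\phi_s$, so that $|D^kh_s|\ls s^{1-k}$ for $k\ge1$. Integrating the Ornstein--Uhlenbeck semigroup shows that
\[
A(w)=-\int_\ve^1\big[h_s(\sqrt{1-s^2}\,w)-\bE h(Z)\big]\frac{s\,ds}{1-s^2}
\]
solves $\tr D^2A(w)-w\cdot\nabla A(w)=h_\ve(\sqrt{1-\ve^2}\,w)-\bE h(Z)$. Since $\bE|h(W)-h_\ve(\sqrt{1-\ve^2}\,W)|\le2\sqrt d\,\ve=\Delta/2$, we get
\begin{equation}\label{eq:stein}
\Delta\le2\sup_h\big|\bE[\tr D^2A(W)-W\cdot\nabla A(W)]\big|.
\end{equation}
We have $D^3A=H_\ve$, where $H_\eta=0$ for $\eta\ge1$ and
\[
H_\eta(w)=-\int_\eta^1(D^3h_s)(\sqrt{1-s^2}\,w)\,s\sqrt{1-s^2}\,ds\qquad(0<\eta<1).
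\]

\begin{lem}\label{lem:cz}
For $0<\eta\le\eta'$ we have $|DH_\eta|\ls1/\eta$ and $|H_\eta-H_{\eta'}|\ls\log(\eta'/\eta)$. Moreover, $\bE e^{c|H_\eta(Z)|}\ls1$ for some $c=c(d)>0$.
\end{lem}

\begin{proof}
The first two bounds follow from those on $D^kh_s$. Replacing the argument $\sqrt{1-s^2}\,w$ by $w$ changes $H_\eta(w)$ by $\ls\int_0^1s^{-3}s^2|w|\,s\,ds=|w|$. After this replacement, each entry is of the form $K*\partial_lh$ with
\[
K=-\int_\eta^1\partial_i\partial_j\phi_s\;s\sqrt{1-s^2}\,ds.
\]
Uniformly in $\eta$, we have $|\hat K|\ls1$, $|K(x)|\ls|x|^{-d}$, $|\nabla K(x)|\ls|x|^{-d-1}$ and $\int_{|x|>1}|K|\ls1$. By the Calder\'on--Zygmund theorem \cite[Theorem 5.3.3]{Gr}, the first three bounds imply that convolution with $K$ has norm $\ls p$ on $L^p(\bR^d)$ for $p\ge2$.

Given a unit cube, split $\partial_lh$ into its part within distance 1 of the cube and the rest. It follows that the $L^p$ norm of $K*\partial_lh$ on the cube is $\ls p$. Summing over cubes gives $\|H_\eta(Z)\|_p\ls p$ for all $p\ge2$, which implies the exponential bound.
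\end{proof}

Let $Y^{n,m}=b^{-1}\bar f^{n,m}$, $Y^n=Y^{n,0}$, $W^{n,k}=\sum_{|i-n|>k}Y^i$, and
\[
\delta^{n,k}(u)=\int_0^uH(W^{n,k}+vY^{n,k})Y^{n,k}\,dv,\qquad\delta^{n,k}=\delta^{n,k}(1),
\]
with $H=H_\ve$. By Sunklodas' decomposition \cite[Proposition 5.3]{LS}, the expectation in \eqref{eq:stein} is the sum over $0\le n,m<N$ of
\begin{multline*}
-\int_0^1\bE[(Y^n)^T\delta^{n,m}(u)Y^{n,m}]\,du-\sum_{k=m+1}^{N-1}\bE[(Y^n)^T\overline{\delta^{n,k}}Y^{n,m}]\\
+\sum_{k=0}^m\bE[(Y^n)^T(\bE\delta^{n,k})Y^{n,m}].
\end{multline*}
Set $k=m$ in the first term, and give each term the index $j=\max\{m,k-m\}$. Then $k\le2j$, and for each $(n,j)$ there are $O(1+j)$ terms. Regard one term as a linear functional $\mathcal L(H)$ of a $C^1$ tensor field $H$. It satisfies
\begin{align}
|\mathcal L(H)|&\ls\sigma^{-3}\rho(j)\big(\|H\|_\infty+\sigma^{-1}\|DH\|_\infty\big),\label{eq:L1}\\
|\mathcal L(H)|&\ls\sigma^{-3}\sup_{0\le v\le1}\bE|H(W^{n,k}+vY^{n,k})|.\label{eq:L2}
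\end{align}
The bound \eqref{eq:L2} is immediate. For \eqref{eq:L1}, use (C2) for the first kind of term and (C1) for the third. For the second kind, use both of these if $k\le2m$, and (C3) otherwise.

By \eqref{eq:L1} we may assume $\rho(j)>0$. Put $\eta=\ve(1+j)/\rho(j)$ and $\Lambda=2c^{-1}\log(e/\rho(j))$. Take a $C^1$ function $\theta$ with $0\le\theta'\le1$, $|\theta|\le2\Lambda$, and $\theta(x)=x$ for $|x|\le\Lambda$. Applying it entrywise, write
\[
H_\ve=H'+H'',\qquad H'=H_\ve-H_\eta+\theta(H_\eta),\qquad H''=H_\eta-\theta(H_\eta).
\]
Lemma \ref{lem:cz} gives $|H'|\ls\log(e(1+j)/\rho(j))$ and $|DH'|\ls1/\ve\le\sigma$. It also gives $\bE|H''(Z)|\ls\rho(j)$ and $|DH''|\ls1/\eta$. Since
\[
d_1(W^{n,k}+vY^{n,k},Z)\ls\Delta+(1+j)/\sigma\ls\ve(1+j),
\]
the expectation in \eqref{eq:L2} for $H''$ is $\ls\rho(j)$. Applying \eqref{eq:L1} to $H'$ and \eqref{eq:L2} to $H''$, we obtain
\[
|\mathcal L(H_\ve)|\ls\sigma^{-3}\rho(j)\log\big(e(1+j)/\rho(j)\big).
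\]
Summing over all terms proves the theorem. \qed

\subsection{Blocks and their moments}
From now on we assume (FCB) with summable $\rho$. For real $x>0$ put $\rho(x)=\rho(\lceil x\rceil)$. Monotonicity gives $\rho(x)\ls1/x$.

Let $X_i=(2M)^{-1}\sigma b^{-1}\bar f^i$. The matrix applied here is a contraction, so (FCB) holds for $(X_i)$. Renaming $\sigma/(2M)$ as $\sigma$, which only affects constants, we have
\[
|X_i|\le1,\qquad S=\sum_iX_i,\qquad\Cov S=\sigma^2I_d,\qquad W=S/\sigma.
\]
For an interval $I$ of indices let $S_I=\sum_{i\in I}X_i$. Since $|\bE X_n\otimes X_{n+m}|\ls\rho(m)$, there is $c_0>0$ with $c_0\bE|S_I|^2\le|I|$. In particular $\nu:=N/\sigma^2\ge c_0$.

We also use (FCB) in a two-sided form. Suppose $F$ depends on the variables in an interval $I$ and on variables at distance at least $m$ from $I$. Then replacing $(X_i)_{i\in I}$ by an independent copy changes $\bE F$ by at most $3C_0\|F\|_{\rm Lip}\rho(m)$. To see this, decouple at the two gaps and then recouple the two outer parts.

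The next lemma adapts the classical arguments of Ottaviani and Hoffmann-J\o rgensen.

\begin{lem}\label{lem:tail}
Let $y\ge\ell\ge1$, and suppose $\|S_{I'}\|_2\le\ell$ for all intervals $I'\subset I$. For each integer $k\ge1$, with a constant depending on $k$,
\[
\bP(|S_I|>14ky)\ls(\ell/y)^{2k}+|I|\rho(y)/y.
\]
\end{lem}

\begin{proof}
We may assume $n=|I|\ge y$. Put $m=\lceil y\rceil$, $\tau=n\rho(y)/y$ and $p(z)=\max_{I'\subset I}\bP(|S_{I'}|>z)$. Let $S_i$ be the sum of the first $\min\{i,n\}$ terms in $I$, and $M_i=\max_{l\le i}|S_l|$. Define
\[
\chi(x)=\min\{(x-8y)_+,1\},\qquad w_i=\chi(M_{im})-\chi(M_{(i-1)m}),\qquad Q_i=S_n-S_{(i+1)m}
\]
for $1\le i\le\lceil n/m\rceil$. Then $w_i\ge0$ and $\sum_iw_i=\chi(M_n)$. If $w_i\ne0$, then $M_{(i-1)m}<8y+1$ and $|S_l|>8y$ for some $l\in((i-1)m,im]$. Hence $4y\le|S_{(i+1)m}|\le13y$.

Let $\pi=\bE\chi(M_n)$. Applying (FCB) with a Lipschitz cutoff of $|Q_i|$, we get
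\[
\sum_i\bE[w_i;\,|Q_i|>z+1]\le\pi p(z)+C\tau\qquad(z\ge0).
\]
If $w_i\ne0$ and $|Q_i|\le2y+1$, then $|S_n|\ge y$. As $p(2y)\le1/4$, it follows that $\pi\le\ell^2/y^2+\pi/4+C\tau$. So $\pi\ls\ell^2/y^2+\tau$.

If $|S_n|>z+14y$, then $\sum_iw_i=1$, and $|Q_i|>z+1$ whenever $w_i\neq0$. The same reasoning applies to every subinterval of $I$. Therefore $p(z+14y)\ls(\ell/y)^2p(z)+\tau$. Iterate this $k$ times.
\end{proof}

Let $L_0\ge2/c_0$ be a large constant. In Theorem \ref{thm:main} we may replace $L$ by the least integer exceeding $L$, $L_0$ and $\nu\sum_{m\ge L}\min\{m,\sigma\}\rho(m)$. If the new $L$ exceeds $\sigma/2$, both bounds are trivial. So we assume that $L$ is an integer with
\begin{equation}\label{eq:star}
L_0\le L\le\sigma/2,\qquad\nu\sum_{m\ge L}\min\{m,\sigma\}\rho(m)\le L,
\end{equation}
and we must prove
\begin{equation}\label{eq:goal}
d_1(W,Z)\ls\frac L\sigma,\qquad d_c(W,Z)\ls\frac L\sigma+\rho_*,\qquad\text{where }\rho_*=\frac1{L^2}\sum_{m\ge L^2}\rho(m).
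\end{equation}

Given $\ell\in[L,\sigma]$, cut the time indices from left to right into intervals $I_1,\dots,I_J$, closing an interval $I$ as soon as $\|S_I\|_2\ge\ell$ or $|I|\ge\nu\ell^2$. We call these the \emph{blocks at scale $\ell$}. Put $B_j=S_{I_j}$, with $B_j=0$ for other $j$. When $j$ is fixed we write
\[
U^k=\sum_{|i-j|\le k}B_i.
\]
Every block has length $\ls\nu\ell^2$, and the sums over its subintervals have $L^2$ norm at most $4\ell$. Every block but the last has length at least $c_0\ell^2\ge2L$.

\begin{lem}\label{lem:blocks}
We have $J\ls\sigma^2/\ell^2$. If $\psi\ge0$ is non-decreasing and $\psi(x)/x^k$ is non-increasing for some integer $k\ge1$, then, with a constant depending on $k$,
\begin{equation}\label{eq:mom}
\bE\psi(|B_j|)\ls\psi(\ell)+\nu\ell^2\sum_{m\ge L}m^{-2}\psi(m)\rho(m).
\end{equation}
If also $\psi(x)\le x^2\min\{x,\sigma\}$, then
\begin{equation}\label{eq:mom3}
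\sum_j\bE\psi(|B_j|)\ls\sigma^2\big(\psi(\ell)/\ell^2+L\big).
\end{equation}
\end{lem}

\begin{proof}
At most $\min\{N,Jm\}$ pairs $(n,n+m)$ lie in different blocks, and $N\sum_{m\ge L}\rho(m)\le\sigma^2$ by \eqref{eq:star}. Hence $\sum_j\bE|B_j|^2\ls\sigma^2+JL$. At most $\sigma^2/\ell^2+1$ blocks have $\|B_j\|_2<\ell$, so $J\ell^2\ls\sigma^2+JL$. The last term is absorbed, because $\ell^2\ge L_0L$.

Since $\psi'(y)\le k\psi(y)/y$, Lemma \ref{lem:tail} gives
\[
\bE\psi(|B_j|)\ls\bE\psi\Big(\frac{|B_j|}{14k}\Big)\ls\psi(\ell)+\int_{4\ell}^\infty\frac{\psi(y)}y\Big[\Big(\frac\ell y\Big)^{2k}+\nu\ell^2\frac{\rho(y)}y\Big]dy.
\]
This implies \eqref{eq:mom}, and \eqref{eq:mom3} follows by \eqref{eq:star}.
\end{proof}

\subsection{Smooth test functions}
For $F:\bR^d\to\bR$ define the vector
\[
\cD F=\bE[SF(S)]-\sigma^2\bE\nabla F(S).
\]

\begin{prop}\label{prop:smooth}
If $|\nabla F|\le\sigma$ and $|D^2F|\le1$, then $|\cD F|\ls\sigma^2L$.
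\end{prop}

\begin{proof}
As $\cD$ vanishes on affine functions, we may assume that $F(0)=0$, $\bE\nabla F(S)=0$ and $|\nabla F|\le2\sigma$. Then for any random vector $V$,
\begin{equation}\label{eq:center}
|\bE\nabla F(V)|\le\bE|S-V|.
\end{equation}
Using the blocks at scale $L$, write
\[
\cD F=\sum_j\bE[B_jF(S-U^1)]+\sum_j\bE[B_j(F(S)-F(S-U^1))].
\]

\emph{The first sum.} Fix $n\in I_j$. Let $V_m$ be the sum of the $X_i$ with $|i-n|\ge m$ and $i\notin I:=I_{j-1}\cup I_j\cup I_{j+1}$. Put $D_m=V_m-V_{m+1}$, which has at most two terms. Since $V_L=S-U^1$,
\[
\bE[X_nF(S-U^1)]=\sum_{m\ge L}t_m,\qquad t_m=\int_0^1\bE\big[X_n\,(D_m\cdot\nabla F(V_{m+1}+uD_m))\big]du.
\]
By (FCB), $|t_m|\ls\sigma\rho(m)$. We use this for $m>\sigma$.

For $m\le\sigma$, replace the argument of $\nabla F$ by $V_{2m}$. This changes the factor multiplying $X_n$ by a function with $\|\cdot\|_{\rm Lip}\ls m$, so it changes $t_m$ by $O(m\rho(m))$. By \eqref{eq:center},
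\[
|\bE X_n\otimes D_m|\,|\bE\nabla F(V_{2m})|\ls\rho(m)(L+m)\ls m\rho(m).
\]
The remaining covariance is at most
\[
\sum_{k\ge2m}\big|\Cov\big(X_n\otimes D_m,\nabla F(V_k)-\nabla F(V_{k+1})\big)\big|\ls\sum_{k\ge m}\rho(k).
\]
Hence $\sum_m|t_m|\ls\sum_{m\ge L}\min\{m,\sigma\}\rho(m)$. Summing over $n$ gives $O(\sigma^2L)$ by \eqref{eq:star}.

\emph{The second sum.} Let $P_y$ be $B_j\otimes U^1$ with every $B_i$ replaced by $B_i\min\{1,y/|B_i|\}$, and let $\psi(x)=x^2\min\{x,\sigma\}$. Then
\[
\big|B_j(F(S)-F(S-U^1))-P_\sigma\nabla F(S-U^2)\big|\ls\sum_{|i-j|\le2}\psi(|B_i|).
\]
Indeed, this is Taylor's formula if all five $|B_i|$ are at most $\sigma$. Otherwise both terms on the left are $\ls\sigma\max_i|B_i|^2$. By \eqref{eq:center}, $|\bE P_\sigma|\,|\bE\nabla F(S-U^2)|\ls L^3$.

Removing the summands of $S-U^2$ in order of their distance from $I$, write $\nabla F(S-U^2)=\nabla F(0)+\sum_{m\ge L}G_m$. Here $\|G_m\|_{\rm Lip}\ls1$, and $G_m$ depends only on indices at distance at least $m$ from $I$. For $y=\min\{m,\sigma\}$ we have $\|P_y\|_{\rm Lip}\ls y|I|$ on the range of the $X_i$, because $|B_j|\le|I|$. Thus
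\[
|\Cov(P_\sigma,G_m)|\ls|I|\min\{m,\sigma\}\rho(m)+1_{m<\sigma}\sum_{|i-j|\le1}\bE[|B_i|^2;|B_i|>m].
\]
Summing over $m$ and $j$, the second sum is
\[
\ls JL^3+\sum_j\bE\psi(|B_j|)+N\sum_{m\ge L}\min\{m,\sigma\}\rho(m)\ls\sigma^2L,
\]
by Lemma \ref{lem:blocks} and \eqref{eq:star}.
\end{proof}

\subsection{An expansion at each scale}
Fix an integer $q\ge8$, a scale $r\in[L,\sigma]$, and $\ell\in[\sqrt{Lr},r]$. We use the blocks at scale $\ell$, and put $v_j=B_j/r$ and
\[
\ve=\Big(\frac\ell r\Big)^{q-2}+\nu\sum_{m\ge L}\min\Big\{\frac mr,1\Big\}^{q-2}\rho(m),\qquad\kappa=\frac{r^2}{\ell^2}\rho(c_0\ell^2).
\]
By \eqref{eq:mom},
\begin{equation}\label{eq:eps}
\bE\min\{|v_j|^q,|v_j|^2\}\ls(\ell/r)^2\ve.
\end{equation}
A \emph{weight} is a function $w:\bR^d\to(0,1]$ with $w(x+y)\le(1+|y|/r)^{3/2}w(x)$. Given a weight, let
\[
R_j=\begin{cases}|v_j|^qw(S),&|v_j|\le1,\\ \min\{|v_j|^{3/2}w(S),|v_j|\},&|v_j|>1.\end{cases}
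\]

\begin{prop}\label{prop:exp}
There are vectors $c_\alpha\in\bR^d$, indexed by multi-indices with $2\le|\alpha|\le q-2$, such that
\begin{equation}\label{eq:c}
|c_\alpha|\ls\sum_j\bE\min\{|B_j|,r\}^{|\alpha|+1}
\end{equation}
and the following holds. If $w$ is a weight and $|\partial^\alpha F|\ls r^{-|\alpha|}w$ for $0\le|\alpha|\le q$, then
\begin{equation}\label{eq:exp}
\Big|\cD F-\sum_\alpha c_\alpha\bE\partial^\alpha F(S)\Big|\ls\frac{\sigma^2}r\big(\ve\,\bE w(S)+\kappa\big)+r\sum_j\bE R_j.
\end{equation}
For $w=1$, the right side is $\ls\sigma^2(\ve+\kappa)/r$.
\end{prop}

\begin{proof}
Fix $j$. Put $F_\alpha=r^{|\alpha|}\partial^\alpha F$, $\hat v_i=v_i\min\{1,1/|v_i|\}$, $\hat u^n=\sum_{|i-j|\le n}\hat v_i$, and
\[
\xi=\max_{|i-j|\le q}|\hat v_i|,\qquad\omega=w(S)+\max_{n\le q}w(S-U^n).
\]
Considering separately the cases $\xi<1$ and $\xi=1$, we see that
\begin{equation}\label{eq:omega}
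\omega\ls w(S)+\xi^q\omega,\qquad\xi^q\omega\ls\sum_{|i-j|\le q}R_i.
\end{equation}

For $1\le n<q$, a \emph{term of order $n$} is an expression $c\,\bE[PF_\alpha(S)]$ with $|\alpha|=n-1$. Here $P$ is a monomial of degree $k\in[1,n]$ in the coordinates of the $\hat v_i$ with $|i-j|<n$, and $c$ is a number independent of $F$ and $w$ with $|c|\ls\|\xi\|_n^{n-k}$.

On each side, a whole block separates the variables of $P$ from those of $S-U^n$. So (FCB) gives
\[
\bE[\overline PF_\alpha(S-U^n)]=O(\rho(c_0\ell^2)).
\]
Moreover,
\[
F_\alpha(S-U^n)=\sum_{|\beta|<q-n}\frac{(-\hat u^n)^\beta}{\beta!}F_{\alpha+\beta}(S)+O(\xi^{q-n}\omega).
\]
This is Taylor's formula if $\xi<1$, and if $\xi=1$ every term is $O(\omega)$. Combining the two displays,
\begin{equation}\label{eq:rec}
c\,\bE[PF_\alpha(S)]=c\,\bE P\,\bE F_\alpha(S)-\sum_{0<|\beta|<q-n}\frac c{\beta!}\bE\big[\overline P(-\hat u^n)^\beta F_{\alpha+\beta}(S)\big]+O(e_j),
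\end{equation}
where, by Young's inequality and \eqref{eq:omega}, we can take
\[
e_j=\rho(c_0\ell^2)+\bE\xi^q\,\bE w(S)+\sum_{|i-j|\le q}\bE R_i.
\]
The sum in \eqref{eq:rec} splits into boundedly many terms of order greater than $n$, and it is empty for $n=q-1$. Start from the coordinates of $\bE[\hat v_jF(S)]$ and apply \eqref{eq:rec} repeatedly. We arrive at
\[
\bE[\hat v_jF(S)]=\sum_{|\alpha|\le q-2}c_{j,\alpha}\bE F_\alpha(S)+O(e_j),\qquad|c_{j,\alpha}|\ls\bE\xi^{|\alpha|+1}.
\]
Set $c_\alpha=r^{|\alpha|+1}\sum_jc_{j,\alpha}$. Then \eqref{eq:c} holds. By \eqref{eq:eps}, $r\sum_je_j$ is bounded by a multiple of the right side of \eqref{eq:exp}. So is the error made by truncating $v_j$, because $|v_j-\hat v_j|w(S)\le R_j$.

It remains to treat $|\alpha|\le1$. We have $c_{j,0}=\bE(\hat v_j-v_j)$, so the coefficient of $\bE F(S)$ is $O(\sigma^2\ve/r)$ by \eqref{eq:eps}. The matrix multiplying $\bE\nabla F(S)$ is
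\[
r^2\sum_j\Cov(\hat v_j,\hat u^1)=\sum_j\bE[B_j\otimes U^1]+O(\sigma^2\ve)=\sigma^2I_d+O(\sigma^2\ve).
\]
The first equality uses \eqref{eq:eps}. The second holds because non-adjacent blocks are at distance at least $c_0\ell^2\ge r$, and $N\sum_{m\ge r}\rho(m)\le\sigma^2\ve$. This proves \eqref{eq:exp}. The last assertion follows from \eqref{eq:eps}.
\end{proof}

\subsection{Proof for Theorem \ref{thm:main}: the Wasserstein distance}
For $r>0$ let
\[
Y_r=S+rZ,\qquad W_r=\frac{Y_r}{\sqrt{\sigma^2+r^2}},\qquad\eta_r=\bE\Big[S-\frac{\sigma^2}rZ\,\Big|\,Y_r\Big].
\]
Gaussian integration by parts gives, for bounded measurable $g$,
\begin{equation}\label{eq:dual}
\bE[\eta_rg(Y_r)]=\cD(g*\phi_r).
\end{equation}
If $r>r'$ and $Y_r$ is realized as $Y_{r'}$ plus independent Gaussian noise, then \eqref{eq:dual} shows that $\eta_r=\bE[\eta_{r'}|Y_r]$. So $\|\eta_r\|_p$ is non-increasing in $r$.

The laws of $W_r$ solve the continuity equation with velocity
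\[
\bE[\partial_rW_r|W_r]=-r(\sigma^2+r^2)^{-3/2}\eta_r.
\]
Along such a curve, $d_p$ is at most the integral of the $L^p$ norm of the velocity. This is \cite[Theorem 8.3.1]{AGS} for $p>1$, and it follows from duality for $p=1$. Since $W_r\to Z$ as $r\to\infty$, for $0<r_0\le\sigma/2$ we get
\begin{equation}\label{eq:transport}
d_p(W,Z)\ls\frac{r_0}\sigma(1+\|W\|_p)+\frac1{\sigma^3}\int_{r_0}^\sigma r\|\eta_r\|_p\,dr.
\end{equation}
The integral over $r>\sigma$ has been absorbed by monotonicity.

In this subsection and the next we take $q=8$ and $\ell=L^{1/5}r^{4/5}$. Then $(\ell/r)^6=(L/r)^{6/5}$ and $\kappa\ls r^2/\ell^4\le(L/r)^{6/5}$. Also $\int_0^\sigma\min\{m/r,1\}^6dr\ls\min\{m,\sigma\}$. Thus \eqref{eq:star} yields
\begin{equation}\label{eq:int}
\ve+\kappa\ls L/r,\qquad\int_L^\sigma(\ve+\kappa)\,dr\ls L.
\end{equation}

We need two bounds on the coefficients:
\begin{equation}\label{eq:c2}
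|c_\alpha|\ls\sigma^2\ell\,r^{|\alpha|-2},\qquad|c_\alpha|\,\sigma^{-|\alpha|}\ls L+\sigma^2(\ve+\kappa)/r.
\end{equation}
The first follows from \eqref{eq:c} and \eqref{eq:mom3}. For the second, take $F(x)=e^{i\theta\cdot x/\sigma}$ with $|\theta|\le1$. Proposition \ref{prop:smooth}, applied to $\sigma^2F$, gives $|\cD F|\ls L$. Also $|\bE F(S)|\ge1-|\theta|^2/2\ge1/2$. By \eqref{eq:exp} with $w=1$, the polynomial $\sum_\alpha c_\alpha\sigma^{-|\alpha|}(i\theta)^\alpha$ is therefore $O(L+\sigma^2(\ve+\kappa)/r)$ on the unit ball. Its degree is bounded, so its coefficients obey the same bound.

Let $\Delta=d_1(W,Z)$ and $F=g*\phi_r$ with $|g|\le1$. Comparing $S$ with $\sigma Z$ gives
\begin{equation}\label{eq:comp}
|\bE\partial^\alpha F(S)|\ls\sigma^{-|\alpha|}+\sigma\Delta r^{-|\alpha|-1}.
\end{equation}
Use the second bound in \eqref{eq:c2} for the first term here, and the first bound for the second term. By \eqref{eq:dual} and \eqref{eq:exp},
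\begin{equation}\label{eq:eta}
\|\eta_r\|_1\ls L+\sigma^2(\ve+\kappa)/r+\sigma^3\Delta\ell/r^3.
\end{equation}
Let $A\ge1$ and suppose $AL\le\sigma/2$. Since $\int_{AL}^\infty\ell r^{-2}dr=5A^{-1/5}$, inequality \eqref{eq:transport} with $r_0=AL$ gives
\[
\Delta\ls AL/\sigma+A^{-1/5}\Delta.
\]
For a large constant $A$ this proves $\Delta\ls L/\sigma$, a bound which is trivial if $AL>\sigma/2$. So \eqref{eq:main1} holds. \qed

\subsection{Proof for Theorem \ref{thm:main}: convex sets}
Now let $\Delta=d_c(W,Z)$. We use two standard facts; see \cite[Corollary 3.2]{BR} and \cite[Lemma 2.11]{Go}. For some $C_d\ge1$, all convex $K$, all $x>0$ and all $0<r\le\sigma$,
\[
\bP(\dist(Z,\partial K)\le x)\le C_dx,\qquad\Delta\le C_d\big(d_c(W_r,Z)+r/\sigma\big).
\]
Put $r_0=\sigma\Delta/(2C_d)$, so that $\Delta\ls d_c(W_{r_0},Z)$. Let $A$ be a large constant. We may assume $r_0\ge AL$, since otherwise \eqref{eq:goal} holds. Write $t=r/L$, so that $\ell^2=L^2t^{8/5}$. For large $A$, a change of variables gives
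\begin{equation}\label{eq:rhostar}
\int_{AL}^\infty t^{8/5}\rho(c_0\ell^2)\frac{dr}r\ls\rho_*,\qquad\sum_{k\ge1}\rho(kc_0\ell^2)\ls\frac{L^2}{\ell^2}\rho_*\quad(r\ge AL).
\end{equation}

Fix a convex set $K\ne\emptyset,\bR^d$. Let $K_r=\sqrt{\sigma^2+r^2}\,K$ and $F_i=r\,\partial_i(1_{K_r}*\phi_r)$. Then
\[
\frac d{dr}\bP(W_r\in K)=-\frac1{\sigma^2+r^2}\sum_{i=1}^d(\cD F_i)_i.
\]
For smooth test functions this follows from \eqref{eq:dual}, and it extends to $1_K$ by approximation.

If $r\ge\sigma$, then $F_i=g*\phi_{\sigma/2}$ with $|g|\ls1$. By \eqref{eq:eta}, \eqref{eq:int} and the Wasserstein bound, $|\cD F_i|\ls\|\eta_{\sigma/2}\|_1\ls L$. So the range $r\ge\sigma$ contributes $O(L/\sigma)$.

Let $r_0\le r\le\sigma$, and use the weight $w(x)=(1+\dist(x,\partial K_r)/r)^{-3/2}$. Derivatives of $\phi_r$ have integral zero and Gaussian tails, so $|\partial^\alpha F_i|\ls r^{-|\alpha|}w$. A neighborhood of $\partial K_r$ is a difference of two convex sets, whence $\bP(\dist(S+y,\partial K_r)\le x)\ls x/\sigma+\Delta$. It follows that
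\begin{equation}\label{eq:Q}
\sup_y\bE w(S+y)\ls r/\sigma+\Delta\ls r/\sigma.
\end{equation}
Comparing $S$ with $\sigma Z$ on translates of $K_r$ gives $|\bE\partial^\alpha F_i(S)|\ls r\sigma^{-|\alpha|-1}+\Delta r^{-|\alpha|}$. Hence, by \eqref{eq:exp} and \eqref{eq:c2},
\[
\frac{|\cD F_i|}{\sigma^2}\ls\frac{rL}{\sigma^3}+\frac{\ve+\kappa}\sigma+\frac{\Delta\ell}{r^2}+\frac\kappa r+\frac r{\sigma^2}\sum_j\bE R_j.
\]
By \eqref{eq:int} and \eqref{eq:rhostar}, the first four terms integrate to $O(L/\sigma+\rho_*+A^{-1/5}\Delta)$. For large $A$ the multiple of $\Delta$ is absorbed. It therefore suffices to prove
\begin{equation}\label{eq:loc}
\int_{r_0}^\sigma\frac r{\sigma^2}\sum_j\bE R_j\,dr\ls\frac L\sigma+\rho_*.
\end{equation}

Put $\psi_j=\min\{|v_j|^8,|v_j|^{3/2},\sigma/r\}$, $\Psi=\sum_j\psi_j$ and $z=r^{1/3}\sigma^{2/3}$. Then $\|\psi_j\|_{\rm Lip}\ls\sigma/r$ and
\[
R_j\le\psi_jw(S)+|v_j|1_{|B_j|>z}.
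\]
Apply \eqref{eq:mom3} with $\psi(x)=x^2\min\{x,z\}^6z^{-5}$, for which $\psi(\ell)\le\ell^2L$. This gives $\sum_j\bE[|B_j|;|B_j|>z]\ls\sigma^2L/z^2$. The corresponding part of \eqref{eq:loc} is $\ls\int_0^\sigma Lz^{-2}dr=3L/\sigma$.

By \eqref{eq:eps}, $\bE\Psi\ls\sigma^2\ve/r^2$. In each of two ranges of $r$ we will show that
\[
\bE[\Psi w(S)]\ls\frac r\sigma\bE\Psi+E(r),
\]
where the integral of $r\sigma^{-2}E(r)$ over that range is $\ls L/\sigma+\rho_*$. The first term contributes $\ls\sigma^{-1}\int_L^\sigma\ve\,dr\ls L/\sigma$ to \eqref{eq:loc}, so this will finish the proof.

\emph{The range $r\le\sqrt{L\sigma}$.} By Cauchy--Schwarz and \eqref{eq:Q}, we can take $E(r)=(r\sigma^{-1}\Var\Psi)^{1/2}$. We have $r^3\psi_j^2=\psi(|B_j|)$ for a function $\psi$ admissible in \eqref{eq:mom3}, with $\psi(\ell)\le\ell^2L$. So $\sum_j\bE\psi_j^2\ls\sigma^2L/r^3$. Using (FCB) and \eqref{eq:rhostar} for non-adjacent blocks, we get
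\[
\Var\Psi\ls\frac{\sigma^2L}{r^3}+\frac{\sigma^2}{\ell^2}\,\frac{\sigma^2}{r^2}\,\frac{L^2}{\ell^2}\rho_*.
\]
Consequently
\[
\frac r{\sigma^2}E(r)\ls\frac{L^{1/2}}{\sigma^{3/2}}+\Big(\frac{L\rho_*}\sigma\Big)^{1/2}\frac{t^{-1/10}}r,
\]
and the integral over $L\le r\le\sqrt{L\sigma}$ is $\ls L/\sigma+\rho_*$.

\emph{The range $r>\sqrt{L\sigma}$.} Here $\sigma/r\le t$. By \eqref{eq:eps} and \eqref{eq:int}, $\bP(|v_i|>1)\ls1/t\le r/\sigma$ for every $i$. Together with \eqref{eq:Q}, this gives
\begin{equation}\label{eq:Q2}
\sup_y\bE w(S-U^k+y)\ls r/\sigma\qquad(k\le8).
\end{equation}
Let $\chi_i=\min\{(|v_i|-1)_+,1\}$. With $k$ running over $\{2,4,6,8\}$,
\[
w(S)\ls\sum_kw(S-B_{j-k}-B_{j+k})+\prod_k(\chi_{j-k}+\chi_{j+k}).
\]
Indeed, either $|v_{j-k}|,|v_{j+k}|\le2$ for some $k$, or the product is at least 1. The product involves pairwise non-adjacent blocks, so its expectation is $\ls t^{-4}+\rho(c_0\ell^2)$.

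Next, $S-B_{j-k}-B_{j+k}=U^{k-1}+(S-U^k)$. By (FCB) and \eqref{eq:Q2},
\[
\bE[\psi_jw(S-B_{j-k}-B_{j+k})]\ls\frac r\sigma\bE\psi_j+\frac\sigma r\rho(c_0\ell^2).
\]
Thus we can take $E(r)=Jt(t^{-4}+\rho(c_0\ell^2))$, and
\[
\frac r{\sigma^2}E(r)\ls\frac1r\big(t^{-13/5}+t^{7/5}\rho(c_0\ell^2)\big).
\]
Since $t>\sqrt{\sigma/L}$, the integral is $\ls L/\sigma+\rho_*$ by \eqref{eq:rhostar}. This proves \eqref{eq:loc}, and hence \eqref{eq:mainc}. \qed

\subsection{Proof for Theorem \ref{thm:p}}
Here $a>2$. Choose an integer $L\asymp\nu^{1/(a-1)}$ with $L\ge L_0$ and
\begin{equation}\label{eq:star2}
\nu\sum_{m\ge L}m\rho(m)\le L.
\end{equation}
We must show that $d_p(W,Z)\ls L/\sigma$. As $\sum_mm\rho(m)<\infty$, every interval $I$ satisfies $\bE|S_I|^2\ls\sigma^2+1$. So for each $k$, Lemma \ref{lem:tail} gives
\begin{equation}\label{eq:Stail}
\bP(|S|>y)\ls\big((\sigma+L)/y\big)^{2k}+\sigma^2L^{a-1}y^{-a-1}\qquad(y>0).
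\end{equation}
Hence $\|S\|_p\ls\sigma+L$, which settles the case $L>\sigma/2$. Otherwise \eqref{eq:star} holds and $\|W\|_p\ls1$. We apply Proposition \ref{prop:exp} with $\ell=\sqrt{Lr}$ and $q\ge\max\{8,2a+2\}$. With $t=r/L$, we then have $\ve+\kappa\ls t^{1-a}$.

\emph{Step 1: $|c_\alpha|\ls\sigma^2Lr^{|\alpha|-2}$.} By \eqref{eq:mom} and \eqref{eq:star2},
\begin{equation}\label{eq:four}
\sum_j\bE\min\{|B_j|^4/r,|B_j|^3\}\ls\sigma^2L.
\end{equation}
With \eqref{eq:c}, this proves the claim for $|\alpha|\ge3$.

For $|\alpha|=2$, let $\Theta$ be a symmetric bilinear form with $|\Theta|\le1$, standing in place of $\bE D^2F(S)$. By \eqref{eq:rec}, the second order part of the expansion is
\[
r^3\sum_j\bE\Big[\overline{\hat v_j}\Big(\Theta\big(\hat u^1,\overline{\hat u^2}\big)-\tfrac12\Theta(\hat u^1,\hat u^1)\Big)\Big].
\]
Removing the truncations costs $\ls\sum_j\bE[|B_j|^3;|B_j|>r]$, which is $\ls\sigma^2L$ by \eqref{eq:four}. What is left is
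\begin{align*}
\Gamma(\ell)&=\sum_j\bE\big[B_j\big(\Theta(U^1,U^2)-\tfrac12\Theta(U^1,U^1)\big)\big]\\
&=\tfrac12\bE[S\,\Theta(S,S)]-\sum_j\bE\big[B_j\big(\Theta(U^1,S-U^2)+\tfrac12\Theta(S-U^1,S-U^1)\big)\big].
\end{align*}
The last sum consists of moments $\bE[X_n\Theta(X_k,X_l)]$ over triples of diameter $D\ge2L$, each ordered triple occurring at most once. One index of such a triple is at distance at least $D/2$ from the others, so the moment is $O(\rho(D/2))$. There are $O(ND)$ triples of diameter $D$, so by \eqref{eq:star2} the sum is $O(\sigma^2L)$.

The same identity holds for the blocks at scale $L$. Hence $\Gamma(\ell)=\Gamma(L)+O(\sigma^2L)$. At scale $L$, \eqref{eq:mom} gives $|\Gamma(L)|\ls\sum_j\bE|B_j|^3\ls\sigma^2L$. This completes Step 1.

\emph{Step 2: interpolation.} Let $\zeta_\alpha=\bE[\mathrm{He}_\alpha(Z)|Y_r]$, where $\mathrm{He}_\alpha$ is the Hermite polynomial. Then $\bE[\zeta_\alpha g(Y_r)]=r^{|\alpha|}\bE\partial^\alpha(g*\phi_r)(S)$. By \eqref{eq:dual} and \eqref{eq:exp},
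\[
\eta_r=\sum_\alpha c_\alpha r^{-|\alpha|}\zeta_\alpha+e_r,\qquad\|e_r\|_1\ls\frac{\sigma^2}rt^{1-a}.
\]
By \eqref{eq:comp} and the bound $d_1(W,Z)\ls L/\sigma$, we have $\|\zeta_\alpha\|_1\ls r/\sigma+L/r$. Also $\|\zeta_\alpha\|_{2p}\ls1$. H\"older's inequality gives
\[
\|\zeta_\alpha\|_p\ls(r/\sigma+L/r)^{1/(2p)}.
\]

By Step 1, $e_r=\bE[S|Y_r]+(\sigma^2/r)G$, where each moment of $G$ is bounded. Define $\gamma>0$ by $2\gamma=(a-1)/p-1$, and put $\Lambda=(\sigma^2/r)t^\gamma\ge\sigma t^\gamma$. We have $|e_r|^p\ls\Lambda^{p-1}|e_r|+(|e_r|-2\Lambda)_+^p$. So Jensen's inequality and \eqref{eq:Stail}, with $k$ large, yield
\[
\bE|e_r|^p\ls\Lambda^{p-1}\bE|e_r|+\bE(|S|-\Lambda)_+^p+(\sigma^2/r)^p\,\bE(|G|-t^\gamma)_+^p\ls\Lambda^pt^{1-a}.
\]
Thus $\|e_r\|_p\ls(\sigma^2/r)t^{-1-\gamma}$. Now \eqref{eq:transport} with $r_0=L$ gives
\[
d_p(W,Z)\ls\frac L\sigma\Big(1+\int_L^\sigma\Big[\Big(\frac r\sigma+\frac Lr\Big)^{1/(2p)}+\Big(\frac Lr\Big)^\gamma\Big]\frac{dr}r\Big)\ls\frac L\sigma.
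\]
This proves the theorem. \qed

\appendix

\section{Proof for Theorem \ref{thm:sharp}}\label{sec:ex}

Observations not specified below are zero. We may assume that $s$ is large, since for bounded $s$ a single random sign will do. To verify (FCB), it suffices to show that the joint law of past and future is within $O(m^{-a})$ of some product law in total variation.

For (1) and (3) we use \emph{marked intervals}. Take a family of time intervals which either all have one length or have dyadic lengths, those of equal length being disjoint. Mark each interval of length $k$ independently with probability $\pi_k=k^{-a}/2$. Let $f^i=1$ if $i$ lies in a marked interval, and $f^i=0$ otherwise. An interval meeting both sides of a gap $m$ has length greater than $m$, and there is at most one of each length. With probability $1-O(m^{-a})$ none of these is marked. So (FCB) holds.

\subsection*{Proof for (1) when $a>2$}
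Let $k=\lfloor\min\{s,(N/s^2)^{1/(a-1)}\}\rfloor$, and use $\lfloor s^2k^{a-2}\rfloor$ intervals of length $k$. They occupy at most $N$ sites, and $\sigma\asymp s$. The variable $W$ lies on a lattice of span $k/\sigma\ls1$. So both distances are $\gtrsim k/\sigma\asymp\min\{1,\delta_a(N,s)\}$.

\subsection*{Proof for (1) when $1<a\le2$}
The quantity $\delta=\delta_a(N,s)$ increases with $N$, at most doubles from $N$ to $N+1$, and is small for $N=\lceil s^2\rceil$. Decreasing $N$ if necessary, we may assume that $\delta$ is below a small constant.

Let $k_1$ be the power of two in $(s/2,s]$. If $a<2$, let $\mathcal K=\{k_1\}$. If $a=2$, let $\mathcal K$ consist of the powers of two between $\max\{N/s^2,s^{2/3}\}$ and $k_1$. In both cases
\begin{equation}\label{eq:K}
N\sum_{k\in\mathcal K}k^{1-a}\ls s^2,\qquad Ns^{-3}\sum_{k\in\mathcal K}k^{2-a}\asymp\delta.
\end{equation}
Let $N'\in[N/4,N/2]$ be a multiple of $k_1$, and use all dyadic subintervals of $[0,N')$ with lengths in $\mathcal K$. The resulting centered sum $S'$ has variance $\ls s^2$ by \eqref{eq:K}. Put independent signs on $\lfloor s^2/2\rfloor$ further sites. The full centered sum $S$ then has $\sigma\asymp s$.

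Let $\varphi_k(\theta)$ be the characteristic function of the centered sum over a dyadic interval of length $k$, counting only marks of length at most $k$. This sum has variance $O(k)$, so $\varphi_k=1+O(\theta^2k)$. For $k\in\mathcal K$, conditioning on the mark of the whole interval gives
\[
\varphi_k=\varphi_{k/2}^2\,e^{-i\theta\pi_ku_k}\big[1+\pi_k(e^{i\theta u_k}\varphi_{k/2}^{-2}-1)\big].
\]
Here $u_k\in[k/2,k]$ is the expected number of its sites not covered by shorter marks. For $1/(2s)\le\theta\le1/s$, it follows that
\[
\log\bE e^{i\theta S'}=\sum_{k\in\mathcal K}\frac{N'}k\pi_k\big(e^{i\theta u_k}-1-i\theta u_k+O(\theta^2k)\big).
\]
As $k\ge s^{2/3}$, we have $\theta^2k=o(\theta^3k^3)$. By \eqref{eq:K}, the real part is bounded, and the imaginary part is negative and of order $\delta$. The signs contribute a positive factor of order one to the characteristic function of $S$. Hence $-\bE\sin(\theta S)\gtrsim\delta$.

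Let $h(x)=\int\chi(u)\sin(ux)\,du$, where $\chi$ is a smooth probability density supported in $[1/2,1]$. Then $h$ is odd, Lipschitz and of bounded variation, and $|\bE h(S/s)|\gtrsim\delta$. This gives both lower bounds.

\subsection*{Proof for (2)}
We alter the law of independent bits when their sum lies in a narrow window, in the spirit of Bolthausen's martingale example \cite{Bo}. Fix odd integers $k\ge2a$ and $n\in[s^2/2,s^2]$, with $k$ depending only on $a$. Let $l=\lfloor s^{1/(2a+1)}\rfloor$. Let $J_0,\dots,J_k$ be consecutive intervals of $l$ integers, placed symmetrically about $n/2$, and put
\[
g=2^{-k-1}\sum_{i=0}^k(-1)^i\binom ki1_{J_i}.
\]
Let $\bP_0$ be the law of $n$ fair bits, and $\Lambda_n$ their sum. The function $g$ is odd about $n/2$ and $|g|\le1/2$. So $d\mu=(1+g(\Lambda_n))\,d\bP_0$ is a probability measure. Taking the bits as observations, we have $\sigma\asymp s$.

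Under $\bP_0$, the sum falls in each of the two middle intervals with the same probability, of order $l/s$. On these intervals $g$ takes opposite nonzero values, so the two probabilities under $\mu$ differ by $\gtrsim l/s$. For a normal law of variance $\sigma^2$, the masses of adjacent intervals of length $l$ differ by $O(l^2/s^2)$. Hence
\[
d_c(W,Z)\gtrsim l/s\asymp s^{-2a/(2a+1)}.
\]

It remains to check (FCB) for gaps $2\le m\le n$. Integrate out $m'=\lfloor m/2\rfloor$ bits in the gap. The remaining bits have density $1+g'(\Lambda')$ with respect to $\bP_0$, where $\Lambda'$ is their sum and $g'(x)=\bE_0\,g(x+\Lambda_{m'})$.

Up to a constant factor, $g$ is the $k$th difference of $1_{J_0}$ with step $l$. The first difference of a binomial law with $j$ fair trials has $\ell^1$ norm $O(j^{-1/2})$. Splitting the $m'$ bits into $k$ groups, we obtain
\[
\sum_x|g'(x)|\ls l\min\{1,l/\sqrt m\}^k\le l^{1+2a}m^{-a}\le sm^{-a}.
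\]
The point probabilities of $\Lambda'$ under $\bP_0$ are $O(1/s)$. So the law of the remaining bits is within $O(m^{-a})$ of a product law.

\subsection*{Proof for (3)}
Let $k=\lfloor\sqrt N\log N\rfloor$. Use $n=\lfloor N/(2k)\rfloor$ intervals of length $k$, and put independent signs on $\lfloor N/2\rfloor$ further sites. Then $\sigma^2\asymp N$ and
\[
n\pi_k\asymp N^{(1-a)/2}(\log N)^{-1-a}\to0.
\]
With $z=k/(4\sigma)\asymp\log N$, we have $\bP(W\ge2z)\gtrsim n\pi_k$. Since $\|(Z-z)_+\|_p$ decays faster than any power of $N$,
\[
d_p(W,Z)\ge\|(W-z)_+\|_p-\|(Z-z)_+\|_p\gtrsim(n\pi_k)^{1/p}
\]
for large $N$. If $p>a-1$, this is of larger order than $N^{-1/2}$. \qed

\end{document}
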